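\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}

\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}

\def\begproof{\noindent{\bf Proof.}\ }
\def\endproof{\quad\vrule height4pt width4pt depth0pt \medskip}

\title{The Critical Mass for Aggregation\\ in a Kinetic Model for Chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nouri and Schmeiser constructed steady states of a kinetic chemotaxis model for total mass $M>2$, the
threshold for bounded second order moments. We show that the true critical mass is a smaller number
$M_*\approx 1.997$, the same in every dimension: steady states exist if and only if $M\ge M_*$. All steady
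states are determined, as well as the exact decay of the radial densities. For $M<M_*$ every solution
disperses. For $M\ge M_*$ solutions converge in $L^1$ to a distinguished steady state, under a decay
condition of optimal order on the initial data. The conjecture of Nouri and Schmeiser on the higher order
moment systems is also proved.
\end{abstract}

\section{Introduction}

Cells which secrete a chemical and are attracted by it can form clusters, if the attraction outweighs the
spreading due to their random motion. In many models the outcome is decided by the total mass. The best
known example is the two-dimensional parabolic-elliptic Keller-Segel system, where a critical mass separates
dispersion from blow-up \cite{BDP}. Bacteria moving by runs and tumbles are described by kinetic equations
\cite{ODA}, and mass dependent blow-up occurs there too \cite{BC}. Convergence of kinetic solutions to a
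stationary cluster has been proved for a prescribed chemical signal \cite{CRS,MW,EY} and for small nonlinear
perturbations of a prescribed signal \cite{EY}.

We study the fully coupled system
\begin{equation}\label{model}
 \partial_t f+v\cdot\nabla_x f=\rho_f(x)\,S[\rho_f](x+v)-Mf\,,\qquad -\Delta S[\rho]+S[\rho]=\rho\,,
\end{equation}
for the phase space density $f(t,x,v)\ge0$, $x,v\in\R^d$, where $\rho_f=\int f\,dv$ and $M=\int\rho_f\,dx>0$.
For $d=1$ this is the scaled Model A of Nouri and Schmeiser \cite{NS}. They found that the moments of $f$
solve closed linear ODE systems, and that the second order system is stable exactly for $M>2$. Their main
theorem provides an even, smooth steady state for $M>2$. They conjectured that the system of order $N$ has a
critical mass $M_N$, increasing to infinity with $N$, and they left open the decay of the steady state. We
know of no result on the range $M\le2$, on uniqueness, or on convergence to equilibrium for \eqref{model}.

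The answers are governed by the function
\begin{equation}\label{m}
 m(p)=m_M(p)=\int_0^\infty Me^{-Ms}\bigl(|1-s|^p+s^p\bigr)\,ds
\end{equation}
and by the mass
\begin{equation}\label{Mstar}
 M_*=\min\{M>0:\ m_M(p)\le1\mbox{ for some }p>0\}\,.
\end{equation}
We prove that $0<M_*<2$; numerically $M_*\approx1.997$. For $M\ge M_*$ the equation $m(p)=1$ has roots
$\alpha\le\beta$ with $1<\alpha<2$, and they coincide only for $M=M_*$.

Our main result is that, for every $d\ge1$, {\it a steady state of mass $M$ exists if and only if $M\ge M_*$}.
In this range there is a ground state $F$ with $\rho_F(x)\sim C|x|^{-d-\beta}$, and there is a family of
further steady states with heavier tails. For $d=1$ this family has one parameter, up to translations, and its
densities decay like $|x|^{-1-\alpha}$ for $M>M_*$ and like $|x|^{-1-\alpha}\log|x|$ for $M=M_*$.

The same mass is critical for the dynamics. For $M<M_*$ every solution disperses. For $M\ge M_*$ every
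solution with a finite initial moment of order $\alpha$ converges in $L^1$ to a translate of $F$. This covers
all data with finite second order moments, so the growth of these moments for $M_*\le M\le2$ does not mean
dispersion. We find the critical order of decay of the initial data: lighter tails lead to the ground state,
and uniformly heavier tails lead to dispersion, however large the mass. On the borderline we prove
convergence for data whose tails are close to those of a steady state, but we do not classify the remaining
data.

The starting point is the observation that the stationary problem is equivalent to the fixed point equation
of an inhomogeneous smoothing transform. Such equations have a well developed theory \cite{DL,AM}. The list
of all steady states is obtained from a theorem of Iksanov and Meiners \cite{IM}. Power tails of fixed
points are known from \cite{JO,ADM}, and existence and tails in the case where $\min m=1$ from Buraczewski
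and Kolesko \cite{BK}. We give direct proofs of the existence and tail statements needed here. The use of
Landau's theorem in them is taken from \cite{BDGHU,ADM,BK}. The time dependent problem is a nonlinear
Volterra equation for the Fourier transform of $\rho_f$. We compare Fourier transforms as is customary for
spatially homogeneous models of Kac and Maxwell type \cite{GTW,BLT}. At the critical mass the usual
contraction estimate fails, and we use barriers of the kind familiar from critical Fisher-KPP fronts.

The paper is organized as follows. Section \ref{sec:cauchy} contains the Fourier formulation. In Section
\ref{sec:moments} we study $M_*$ and prove the conjecture on the moment systems. Existence, classification
and decay of steady states are the subject of Section \ref{sec:stationary}. Convergence and dispersion are
proved in Section \ref{sec:long}.

\section{The Cauchy problem in Fourier variables}\label{sec:cauchy}

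We write $z=(x,v)$ and $\eta=(\xi,k)$ for points of $\R^{2d}$, and $C$ for positive constants which may
change from line to line. We have $S[\rho]=K*\rho$, where
\[
 K=\int_0^\infty e^{-r}G_r\,dr\,,\qquad G_r(x)=(4\pi r)^{-d/2}e^{-|x|^2/(4r)}\,.
\]
Thus $K$ is a probability density with characteristic function $(1+|\xi|^2)^{-1}$, and $\nabla K\in L^1$.

For $f_I\in L^1_+(\R^{2d})$ of mass $M$ there is a unique $f\in C([0,\infty);L^1_+)$ of mass $M$ with
\begin{equation}\label{mild}
 f(t,x,v)=e^{-Mt}f_I(x-tv,v)+\int_0^te^{-Ms}\rho_f(t-s,x-sv)\,S[\rho_f](t-s,x+(1-s)v)\,ds\,.
\end{equation}
This is \cite[Theorem 1]{NS}, whose proof by contraction in $L^1$ is the same in all dimensions. By a
{\it steady state} we mean a time independent solution of \eqref{mild} in $L^1_+$ with mass $M$.

The product $\rho_f\,S[\rho_f]$ in \eqref{mild} is $M^2$ times the density of the random vector
\begin{equation}\label{XV}
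 \bigl((1-s)X'+s(X''+U)\,,\ X''+U-X'\bigr)\,,
\end{equation}
where $X',X''$ have the density $\rho_f(t-s)/M$, $U$ has the density $K$, and all three are independent. With
$\hat f(\eta)=M^{-1}\int e^{i\eta\cdot z}f\,dz$ and $\phi(t,\xi)=\hat f(t,\xi,0)$ we therefore obtain
\begin{equation}\label{volterra}
 \phi(t,\xi)=e^{-Mt}\hat f_I(\xi,t\xi)+\int_0^tMe^{-Ms}\,
 \frac{\phi(t-s,(1-s)\xi)\,\phi(t-s,s\xi)}{1+s^2|\xi|^2}\,ds\,.
\end{equation}
From now on $\tau$ denotes a random variable with density $Me^{-Ms}$, $s>0$. For a steady state, the limit
$t\to\infty$ in \eqref{mild} gives
\begin{equation}\label{fhat}
 \hat f(\xi,k)=\E\,\frac{\phi((1-\tau)\xi-k)\,\phi(\tau\xi+k)}{1+|\tau\xi+k|^2}\,,
\end{equation}
and in particular
\begin{equation}\label{fix}
 \phi=\cT\phi\,,\qquad \cT\phi(\xi):=\E\,\frac{\phi((1-\tau)\xi)\,\phi(\tau\xi)}{1+\tau^2|\xi|^2}\,.
\end{equation}

\begin{Lem}\label{lem:bij}
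Formula \eqref{fhat} is a bijection between the characteristic functions of probability measures on $\R^d$
which solve \eqref{fix} and the steady states of mass $M$. Every steady state is in $C^\infty(\R^{2d})$.
\end{Lem}

\begproof
Let $\phi$ be such a characteristic function. We use the bootstrap argument of \cite[Theorem 4]{NS}. Since
$\max\{|1-\tau|,\tau\}\ge1/2$ and $\E(1+\tau^2|\xi|^2)^{-1}\le C(1+|\xi|)^{-1}$, a bound
$|\phi|\le C(1+|\xi|)^{-n}$ implies the same bound with $n+1$. Hence it holds for all $n$. The arguments
$\xi_1,\xi_2$ of $\phi$ in \eqref{fhat} satisfy $\xi=\xi_1+\xi_2$ and $k=\xi_2-\tau\xi$, so that
$1+|\eta|\le(2+\tau)(1+|\xi_1|)(1+|\xi_2|)$. Therefore the right hand side of \eqref{fhat} decays faster than
every power of $|\eta|$. It is the characteristic function of \eqref{XV} with $s=\tau$, which thus has a smooth
density $f/M$. By \eqref{fix}, the characteristic function of $\rho_f/M$ is $\phi$. Hence
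\[
 f(x,v)=\int_0^\infty e^{-Ms}\rho_f(x-sv)\,S[\rho_f](x+(1-s)v)\,ds\,,
\]
and splitting the integral at $s=t$ gives \eqref{mild}.
\endproof

We shall often use the standard truncation inequality for a random vector $Z$,
\begin{equation}\label{trunc}
 \Prob(|Z|>L)\le C\sup_{|\eta|\le1/L}\bigl|1-\E e^{i\eta\cdot Z}\bigr|\,,
\end{equation}
which follows by averaging $1-\cos(\eta\cdot Z)$ over $|\eta|\le1/L$.

\section{Moments and critical masses}\label{sec:moments}

Both results of this section use the following observation. Let $h$ be continuous and polynomially bounded on
$[0,\infty)$, with $h<1$ on $(0,1)$, $h>1$ on $(1,\infty)$, and $h(s)\to\infty$ as $s\to\infty$. Then
\begin{equation}\label{J}
 \E h(\tau)-1=Me^{-M}J_h(M)\,,\qquad J_h(M)=\int_0^\infty(h(s)-1)e^{M(1-s)}ds\,.
\end{equation}
Since $(h(s)-1)(1-s)<0$ almost everywhere, $J_h'<0$. Moreover $J_h(0+)=+\infty$ and $J_h(\infty)=-\infty$.
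Thus $J_h$ has exactly one zero, where it changes from positive to negative.

\begin{Lem}\label{lem:m}
The minimum in \eqref{Mstar} exists, and $0<M_*<2$. There is $p_*\in(1,2)$ such that:

a) for $M<M_*$, $m(p)>1$ for all $p\ge0$;

b) for $M=M_*$, the only root of $m(p)=1$ in $[0,\infty)$ is the double root $\alpha=\beta=p_*$;

c) for $M>M_*$, there are exactly two roots, both simple, and $1<\alpha<p_*<\beta$.

\noindent Moreover, $\beta>2$ if and only if $M>2$.
\end{Lem}

\begproof
We have $m''>0$, $m(p)>1$ for $0\le p\le1$, and $m(p)\to\infty$ as $p\to\infty$. For $p>1$ we apply \eqref{J}
to $h(s)=|1-s|^p+s^p$. This gives a number $\mathcal M(p)>0$, continuous in $p$ by the implicit function
theorem, such that $m_M(p)-1$ has the sign of $\mathcal M(p)-M$. From $m_M(2)=1-2/M+4/M^2$ we get
$\mathcal M(2)=2$. Splitting the integral of $|1-s|^p$ at $s=1$ yields
\[
 m_M(p)=(1+e^{-M})\frac{\Gamma(p+1)}{M^p}+Me^{-M}\sum_{n=0}^\infty\frac{M^n}{n!\,(p+n+1)}\,.
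\]
Consequently, with Euler's constant $\gamma$,
\[
 e^2m_2'(2)=\frac{e^2+1}{2}\Bigl(\frac32-\gamma-\log2\Bigr)-2\sum_{n=0}^\infty\frac{2^n}{n!\,(n+3)^2}\,.
\]
The first term exceeds $4.19\cdot0.229>0.95$, and the series is at most
$\frac19+\frac18+\frac2{25}+\frac{e^2-5}{36}<0.39$. Hence $m_2'(2)>0$. By convexity,
$\{\mathcal M\le2\}=\{m_2\le1\}=[p_0,2]$ with $1<p_0<2$, and $\mathcal M<2$ exactly on $(p_0,2)$. So
$\mathcal M$ attains its minimum $M_*\in(0,2)$ at some $p_*\in(p_0,2)$. The remaining statements follow from
$m''>0$ and from the signs of $m(p_*)-1$ and $m(2)-1$.
\endproof

Numerical evaluation of the series gives $M_*\approx1.997$ and $p_*\approx1.90$. These values are not used
in the proofs.

For the rest of this section $d=1$. It is shown in \cite[Section 3]{NS} that the moments
$\int x^{N-n}v^nf\,dz$, $0\le n\le N$, solve a linear ODE system, forced by moments of lower order, with the
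characteristic polynomial
\[
 p_N(\lambda)=-\lambda(-M-\lambda)^N+MN!\sum_{n=0}^{N-1}\frac{(-M-\lambda)^n}{n!}+(-1)^NMN!\,.
\]
Here $p_N(0)=(-1)^NMN!\,q_N(M)$ with $q_N(M)=1+\sum_{n=0}^{N-1}(-1)^{N-n}M^n/n!$. The following theorem
settles the conjecture made there. The regimes of large $M$ for fixed $N$, and of large $N$ for fixed $M$,
were treated in \cite[Lemmas 2 and 3]{NS}.

\begin{The}\label{th:moments}
For $N\ge2$ the function $q_N$ has a unique positive zero $M_N$. All roots of $p_N$ have negative real parts
if and only if $M>M_N$. Moreover, $2=M_2=M_3<M_4<M_5<\dots$ and
\begin{equation}\label{MN}
 (1-e^{-2})N!\le M_N^N\le2N!\,,
\end{equation}
so that $M_N\sim N/e$ as $N\to\infty$.
\end{The}

\begproof
Let $h(s)=(1-s)^N+s^N$. For even and for odd $N$, this function is positive on $[0,\infty)$ and satisfies the
assumptions for \eqref{J}. Termwise integration gives, for $\Re\lambda>-M$,
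\begin{equation}\label{pN}
 p_N(\lambda)=(-M-\lambda)^{N+1}\Bigl(1-\E\bigl[e^{-\lambda\tau}h(\tau)\bigr]\Bigr)\,.
\end{equation}
Hence $q_N(M)=M^{N+1}e^{-M}J_h(M)/N!$ has a unique positive zero $M_N$, and it has the sign of $M_N-M$. If
$M>M_N$ and $\Re\lambda\ge0$, then $|\E[e^{-\lambda\tau}h(\tau)]|\le\E h(\tau)<1$, so $p_N(\lambda)\ne0$. If
$M\le M_N$, the expectation in \eqref{pN} is at least $1$ for $\lambda=0$ and tends to $0$ as
$\lambda\to+\infty$. So there is a root $\lambda\ge0$.

From $q_2=2-M$ and $q_3=M-M^2/2$ we get $M_2=M_3=2$. Since $q_N+q_{N+1}=2-M^N/N!$, the inequality
$M_N<M_{N+1}$ is equivalent to $M_N<b_N:=(2N!)^{1/N}$. We have
\begin{equation}\label{Eh}
 \E h(\tau)=\bigl(1+(-1)^Ne^{-M}\bigr)\frac{N!}{M^N}+\int_0^1Me^{-Ms}(1-s)^Nds\,,
\end{equation}
and the integral lies between $0$ and $M/(M+N)$. For $M=b_N$ this gives
\[
 \E h(\tau)\le\frac12+\frac{(-1)^N}2e^{-b_N}+\frac{b_N}{b_N+N}\,.
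\]
For $N=3$ the right hand side is less than $1$, because $b_3<3$. For $N\ge4$ induction gives
$2^N\le2N!\le(2N/3)^N$, so it is at most $\frac12+\frac12e^{-2}+\frac25<1$. Thus $M_N<b_N$ for all $N\ge3$,
while $M_2=b_2$. The lower bound in \eqref{MN} follows from \eqref{Eh} with $M=M_N\ge2$.
\endproof

\section{Stationary solutions}\label{sec:stationary}

After three lemmas we prove the existence criterion in Theorem \ref{th:exist}, and then describe all steady
states in Theorem \ref{th:all}.

Let $\cE$ be exponentially distributed with mean $1$. For a random variable $0\le R<\infty$, the function
$\E e^{-R|\xi|^2}$ is the characteristic function of a mixture of Gaussians. It solves \eqref{fix} if and only if
\begin{equation}\label{R}
 R\overset{\rm law}{=}(1-\tau)^2R'+\tau^2R''+\tau^2\cE\,,
\end{equation}
where $R',R''$ are copies of $R$, and $R',R'',\tau,\cE$ are independent. In this case $R>0$ almost surely,
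and the steady state has the density $\rho_f=M\,\E G_R$.

\begin{Lem}\label{lem:mellin}
Let $M>0$, and let $0\le R<\infty$ satisfy \eqref{R}. Then $\kappa=\sup\{p\ge0:\E R^p<\infty\}$ is positive
and finite, and $m(2\kappa)=1$. Moreover,
\[
 \E G_R(x)\sim C|x|^{-d-2\kappa}(\log|x|)^{j-1}\qquad\mbox{as }|x|\to\infty\,,
\]
with $C>0$ and an integer $j\ge1$ not larger than the multiplicity of the root $2\kappa$.
\end{Lem}

\begproof
Let $q(r)=\Prob(R>r)$, and choose $\delta\in(0,1)$ with $\Prob(\min\{(1-\tau)^2,\tau^2\}\ge\delta)\ge3/4$. By
\eqref{R},
\[
 q(\delta r)\ge\tfrac34\bigl(2q(r)-q(r)^2\bigr)\ge\tfrac98\,q(r)\qquad\mbox{whenever }q(r)\le\tfrac12\,.
\]
Thus $q$ decays at least like a power, and $\kappa>0$. Also $\E R^p\ge\E\tau^{2p}\,\E R^p$, and
$\E\tau^{2p}>1$ for large $p$. So $\kappa<\infty$.

Denote the three terms on the right of \eqref{R} by $Y_1,Y_2,Y_3$. For complex $\zeta$ with
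$0<\Re\zeta<\kappa$,
\begin{equation}\label{mellin}
 (1-m(2\zeta))\,\E R^\zeta=\E\bigl[(Y_1+Y_2+Y_3)^\zeta-Y_1^\zeta-Y_2^\zeta-Y_3^\zeta\bigr]+\E Y_3^\zeta\,.
\end{equation}
Let $\theta=\min\{1,\kappa/2\}$. For $y_1\ge y_2\ge y_3>0$ and $p=\Re\zeta\ge\theta$ we have, locally
uniformly in $\zeta$,
\[
 \bigl|(y_1+y_2+y_3)^\zeta-y_1^\zeta-y_2^\zeta-y_3^\zeta\bigr|\le Cy_1^{p-1}y_2+2y_2^p
 \le Cy_1^{p-\theta}y_2^\theta\,.
\]
By independence, $\E[Y_i^{p-\theta}Y_l^\theta]<\infty$ for $i\ne l$ and $\theta\le p<\kappa+\theta$. Hence the
right hand side of \eqref{mellin} is holomorphic for $\theta<\Re\zeta<\kappa+\theta$, and $\E R^\zeta$ extends
meromorphically to this strip.

By Landau's theorem \cite[Theorem II.5b]{Widder}, the Laplace transform of a positive measure on a half line
is singular at the real point of its axis of convergence. Applied to $\E[R^\zeta;R>1]$, it shows that
$\zeta=\kappa$ is a pole of $\E R^\zeta$. Therefore $m(2\kappa)=1$, and the order $j$ of the pole is at most
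the multiplicity of this root. There is no other pole on $\Re\zeta=\kappa$. Indeed, $\log\tau$ has a density,
so $|m(2\zeta)|<m(2\kappa)$ at all other points of this line.

Now we use the Ikehara-Delange theorem \cite[Th\'eor\`eme III]{Delange}. Let $A\ge0$ be nondecreasing, and let
$\int_0^\infty e^{-wy}A(y)dy$ converge for $\Re w>1$ and extend holomorphically across $\Re w=1$, except for
a pole of order $j$ at $w=1$. The theorem states that then $A(y)\sim Cy^{j-1}e^y$ with $C>0$. We take
$A(y)=H(e^y)$, where $H(r)=\E[R^{\kappa+1};R\le r]$. Its Laplace transform is
$w^{-1}\E[R^{\kappa+1}\max\{R,1\}^{-w}]$. This differs from $w^{-1}\E R^{\kappa+1-w}$ by a function
holomorphic for $0<\Re w<1+\kappa$. Thus $H(r)\sim Cr(\log r)^{j-1}$.

Finally, with $g(s)=(4\pi s)^{-d/2}s^{-\kappa-1}e^{-1/(4s)}$,
\[
 |x|^{d+2\kappa+2}\,\E G_R(x)=\int_0^\infty g\Bigl(\frac r{|x|^2}\Bigr)dH(r)
 =-\int_0^\infty g'(s)H(s|x|^2)\,ds\sim H(|x|^2)\int_0^\infty g(s)\,ds\,.
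\]
The last step is dominated convergence: the quotient $H(s|x|^2)/H(|x|^2)$ tends to $s$, and it is bounded by
$C(1+s)\log(2+s)$ for large $|x|$.
\endproof

For $M\ge M_*$ the critical order of decay is described by
\[
 \omega(r)=r^\alpha\quad\mbox{if }M>M_*\,,\qquad\qquad \omega(r)=r^\alpha\log(e+1/r)\quad\mbox{if }M=M_*\,.
\]
The function $\omega$ is increasing, and $\omega(\lambda r)\le\lambda^\alpha\omega(r)$ for $\lambda\ge1$. As
$r\to0$ we have $r^{p_*}=o(\omega(r))$, and $\omega(\lambda r)\sim\lambda^\alpha\omega(r)$ for fixed
$\lambda>0$. For $h\in L^1(\R^n)$,
\begin{equation}\label{taylor}
 \int_{|z|>L}|h|\,dz=o(\omega(1/L))\quad\Longrightarrow\quad
 \int\bigl(e^{i\eta\cdot z}-1-i\eta\cdot z\bigr)h\,dz=o(\omega(|\eta|))\,,
\end{equation}
where $L\to\infty$ and $\eta\to0$, and the same holds with $O$ in place of $o$. Indeed, let $I(L)$ be the
integral on the left and $r=|\eta|$. The integral on the right is bounded in modulus by
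\[
 2\int\min\{r^2|z|^2,r|z|\}\,|h|\,dz=4r^2\int_0^{1/r}L\,I(L)\,dL+2r\int_{1/r}^\infty I(L)\,dL\,,
\]
and $1<\alpha<2$.

For functions on $(0,\infty)$ we define the positive linear operator
\[
 \cP w(r)=\E\bigl[w(|1-\tau|r)+w(\tau r)\bigr]\,.
\]
It commutes with dilations, and $\cP r^p=m(p)r^p$.

\begin{Lem}\label{lem:barrier}
Let $M\ge M_*$. There are constants $r_0,c_0>0$ and continuous functions $\Phi,\Omega:(0,\infty)\to(0,\infty)$,
tending to infinity at infinity, such that $\Phi\sim r^{p_*}$ and $\Omega\sim\omega$ as $r\to0$,
$\Omega\ge c_0\omega$ everywhere, and
\[
 \Phi-\cP\Phi\ge c_0r^2\,,\qquad \Omega-\cP\Omega\ge0\qquad\mbox{on }(0,r_0]\,.
\]
\end{Lem}

\begproof
For $M>M_*$ take $\Phi=r^{p_*}$, $\Omega=r^\alpha$ and $r_0=1$, and recall that $m(p_*)<1$ and $p_*<2$. For
$M=M_*$ take
\[
 \Phi(r)=r^\alpha-r^2+r^4\,,\qquad \Omega(r)=\Phi(r)-r^\alpha\log r\,.
\]
Both functions are at least $r^4$ for $r\le1$. They are at least $r^\alpha$ for $r\ge1$, because
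$r^4-r^2\ge2r^2\log r$. From $m(\alpha)=1$ and $m'(\alpha)=0$ we get
\[
 \Omega-\cP\Omega=\Phi-\cP\Phi=(m(2)-1)r^2-(m(4)-1)r^4\,,
\]
and $m(2)>1$ since $M_*<2$.
\endproof

\begin{Lem}\label{lem:liouville}
Let $M\ge M_*$, and let $D:(0,\infty)\to[0,2]$ be measurable, with $D\le\cP D$ and $D(r)=o(\omega(r))$ as
$r\to0$. Then $D=0$.
\end{Lem}

\begproof
Choose $A$ with $A\Omega\ge2$ on $[r_0,\infty)$. For $\lambda>0$ let $w(r)=(D(r)-A\Omega(\lambda r))_+$. This
function vanishes for small $r$ and for $r\ge r_0/\lambda$, and $w\le\cP w$ by Lemma \ref{lem:barrier}. So
$q(y)=e^{-\alpha y}w(e^y)$ is bounded, has compact support, and satisfies
\[
 q(y)\le\int q(y+y')\,\mu(dy')\,,\qquad
 \mu=\E\bigl[|1-\tau|^\alpha\delta_{\log|1-\tau|}+\tau^\alpha\delta_{\log\tau}\bigr]\,.
\]
Since $m(\alpha)=1$, $\mu$ is a probability measure, and its variance is finite and positive. Iteration gives
$q(y)\le\int q(y+y')\mu^{*n}(dy')$. By the central limit theorem the $\mu^{*n}$-measure of every compact set
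tends to $0$. Hence $q=0$, that is, $D(r)\le A\Omega(\lambda r)$. Now let $\lambda\to0$.
\endproof

We recall the usual construction of the minimal solution of \eqref{R}, see \cite{AM}. Let $(\tau_\nu,\cE_\nu)$
be independent copies of $(\tau,\cE)$, indexed by the finite words $\nu$ in the letters $0,1$. Put
$\Lambda_\emptyset=1$, $\Lambda_{\nu0}=(1-\tau_\nu)\Lambda_\nu$, $\Lambda_{\nu1}=\tau_\nu\Lambda_\nu$, and
\[
 R_n=\sum_{|\nu|<n}\Lambda_\nu^2\tau_\nu^2\cE_\nu\ \uparrow\ R_\infty\in(0,\infty]\,.
\]
Splitting the sum according to the first letter shows that $\cT^n1(\xi)=\E e^{-R_n|\xi|^2}$, and that
$R_\infty$ satisfies \eqref{R} with values in $(0,\infty]$.

\begin{The}\label{th:exist}
Let $d\ge1$. Equation \eqref{model} has a steady state of mass $M$ if and only if $M\ge M_*$. More precisely,
$R_\infty=\infty$ almost surely for $M<M_*$. For $M\ge M_*$, $R_\infty<\infty$ almost surely, and there is an
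even, smooth steady state $F$ with the radially decreasing density $\rho_F=M\,\E G_{R_\infty}$.
\end{The}

\begproof
By \eqref{R}, $\Prob(R_\infty<\infty)$ equals its own square, so it is $0$ or $1$. For $M<M_*$ the value $1$ is
excluded by Lemmas \ref{lem:m} and \ref{lem:mellin}. Hence
\begin{equation}\label{Tn}
 \cT^n1(\xi)\to0\qquad\mbox{for }\xi\ne0\,,\ M<M_*\,.
\end{equation}
The map $\cT$ preserves the order of nonnegative functions. A steady state would satisfy
$|\phi|\le\cT|\phi|$, hence $|\phi|\le\cT^n1$ for all $n$. By \eqref{Tn} this contradicts the continuity of
$\phi$ at $0$.

Let $M\ge M_*$, and write $u_n(|\xi|)=1-\cT^n1(\xi)$. Then $u_0=0$ and
\[
 u_{n+1}(r)\le\min\bigl\{1,\ \cP u_n(r)+2M^{-2}r^2\bigr\}\,.
\]
Choose $A$ such that $Ac_0\ge2M^{-2}$ and $A\Phi\ge1$ on $[r_0,\infty)$. By Lemma \ref{lem:barrier} and
induction, $u_n\le A\Phi$ for all $n$. Therefore $\phi_0(\xi)=\E e^{-R_\infty|\xi|^2}$ satisfies
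\begin{equation}\label{phi0}
 0\le1-\phi_0(\xi)\le C|\xi|^{p_*}\,,\qquad\xi\ne0\,.
\end{equation}
Letting $\xi\to0$ shows that $R_\infty<\infty$ almost surely. So $\phi_0$ is a characteristic function solving
\eqref{fix}, and Lemma \ref{lem:bij} provides $F$. It is even because $\hat F$ is real.
\endproof

\begin{The}\label{th:all}
Let $M\ge M_*$. There is a random variable $0<W<\infty$, a function of the $\tau_\nu$, such that the following
holds.

a) The steady states of mass $M$ are exactly the functions $F_{a,\sigma}$ given by \eqref{fhat} with
\begin{equation}\label{family}
 \phi(\xi)=e^{ia\cdot\xi}\ \E\exp\Bigl(-R_\infty|\xi|^2-W\int_{\mathbb S^{d-1}}|\xi\cdot e|^\alpha\sigma(de)\Bigr)\,,
\end{equation}
where $a\in\R^d$ and $\sigma\ge0$ is a finite symmetric measure. We have $F_{0,0}=F$ and
$F_{a,\sigma}(x,v)=F_{0,\sigma}(x-a,v)$.

b) For $c\ge0$ let $F_c$ be the steady state corresponding to
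$\phi_c(\xi)=\E\exp(-R_\infty|\xi|^2-cW|\xi|^\alpha)$. These states are pairwise distinct, and for $d=1$ every
steady state is a translate of one of them. As $|x|\to\infty$,
\[
 \rho_F(x)\sim C_0\,|x|^{-d-\beta}\,,\qquad \rho_{F_c}(x)\sim C_c\,|x|^{-d}\omega(1/|x|)\quad\mbox{for }c>0\,,
\]
with positive constants $C_0,C_c$.

c) The translates of $F$ are the only steady states with $\int_{|x|>L}\rho_f\,dx=o(\omega(1/L))$.

d) Every steady state satisfies $\int_{|z|>L}f\,dz=O(\omega(1/L))$, and $\int_{|z|>L}F\,dz=O(L^{-p_*})$.
\end{The}

\begproof
a) We use the following case of \cite[Proposition 2.2 and Theorem 2.4(c2)]{IM}. Let $(B,T_0,T_1)$ be random,
with $B\in\R^d$ and nonzero real weights satisfying $T_0+T_1=1$. Assume that the closed multiplicative group
generated by the weights is $\R\setminus\{0\}$, and that $\E[|T_0|^p+|T_1|^p]$ equals $1$ for
$p=\alpha\in(1,2)$ and exceeds $1$ for $0\le p<\alpha$. Attach independent copies to the words $\nu$, form the
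products $\Lambda_\nu$ of the weights, and assume that $\sum_{|\nu|<n}\Lambda_\nu B_\nu$ converges in
probability to some $W^*$. Then the characteristic functions solving
$\phi(\xi)=\E[e^{i\xi\cdot B}\phi(T_0\xi)\phi(T_1\xi)]$ are exactly
\[
 \E\exp\Bigl(i\xi\cdot(W^*+a)-W\int|\xi\cdot e|^\alpha\sigma(de)\Bigr)\,,
\]
with $a$ and $\sigma$ as above. Here $0\le W<\infty$ is a function of the weights, $\Prob(W>0)>0$, and $W$ has
the law of $|T_0|^\alpha W'+|T_1|^\alpha W''$, with independent copies $W',W''$ independent of $(T_0,T_1)$.

Equation \eqref{fix} is the case $(B,T_0,T_1)=(\tau\sqrt{2\cE}\,N,1-\tau,\tau)$, with an independent standard
Gaussian vector $N$. The assumptions on the weights hold by Lemma \ref{lem:m}, and because $\tau$ has support
$[0,\infty)$. Given all $(\tau_\nu,\cE_\nu)$, the vectors $\Lambda_\nu B_\nu$ are independent centered
Gaussians, whose covariances add up to $2R_\infty\,{\rm Id}$. Since $R_\infty<\infty$ by Theorem
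\ref{th:exist}, their sum converges almost surely, and its conditional characteristic function is
$e^{-R_\infty|\xi|^2}$. This gives \eqref{family}. Finally $\Prob(W=0)=\Prob(W=0)^2<1$, so $W>0$ almost surely.

c) By \eqref{phi0} and \eqref{trunc},
\begin{equation}\label{tailF}
 \int_{|x|>L}\rho_F\,dx=O(L^{-p_*})=o(\omega(1/L))\,.
\end{equation}
Conversely, let $f$ be a steady state with the stated decay. After a translation $\rho_f$ has mean zero, and
\eqref{taylor} gives $\phi(\xi)=1+o(\omega(|\xi|))$. By \eqref{fix}, the function
$D(r)=\sup_{|\xi|=r}|\phi(\xi)-\phi_0(\xi)|$ satisfies $D\le\cP D$. So $D=0$ by \eqref{phi0} and Lemma
\ref{lem:liouville}.

b) The $F_c$ correspond to $a=0$ and to the multiples $\sigma$ of the uniform measure, which are all the
symmetric measures if $d=1$. For $\xi\ne0$, $\phi_c(\xi)$ is positive and strictly decreasing in $c$.

We apply Lemma \ref{lem:mellin} to $R_\infty$. By \eqref{phi0},
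$(1-e^{-1})\Prob(R_\infty>r)\le1-\E e^{-R_\infty/r}\le Cr^{-p_*/2}$. Thus $2\kappa\ge p_*$, and hence
$2\kappa=\beta$. For $M>M_*$ this root is simple, so $j=1$. For $M=M_*$ we have $\beta=p_*$, and $j=2$ is
excluded by \eqref{tailF}.

Let $c>0$, and let $\Theta>0$ be an independent stable random variable with
$\E e^{-\lambda\Theta}=\exp(-\lambda^{\alpha/2})$. Then $\phi_c(\xi)=\E e^{-R|\xi|^2}$ with
$R=R_\infty+(cW)^{2/\alpha}\Theta$, so this $R$ solves \eqref{R}. Since $\E\Theta^{\alpha/2}=\infty$, we have
$2\kappa\le\alpha$ in Lemma \ref{lem:mellin}, and hence $2\kappa=\alpha$. For $M>M_*$ again $j=1$. For $M=M_*$,
the value $j=1$ would make $F_c$ a translate of $F$ by c), contrary to $0<\phi_c<\phi_0$. Thus $j=2$.

d) We may assume $a=0$. For $c>\sigma(\mathbb S^{d-1})$ we have $0\le1-\phi\le1-\phi_c\le C\omega(|\xi|)$, by
b) and \eqref{taylor}. The arguments of $\phi$ in \eqref{fhat} have length at most $(2+\tau)|\eta|$, and
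$\min\{1,r^2\}\le\omega(r)$. Therefore
\begin{equation}\label{Fomega}
 0\le1-\hat F_{0,\sigma}(\eta)\le C\,\E\,\omega((2+\tau)|\eta|)\le C\omega(|\eta|)\,,
\end{equation}
and \eqref{trunc} applies. For $F$ the same argument works with $r^{p_*}$ in place of $\omega(r)$, by
\eqref{phi0}.
\endproof

In particular, steady states with finite spatial variance exist only for $M>2$, and they are the translates
of $F$. The solution constructed in \cite[Theorem 3]{NS} is even and has finite second order moments, so it
coincides with $F$.

\section{Long time behavior}\label{sec:long}

Differences of solutions of \eqref{volterra} are controlled by the operator
\[
 \cV u(t,r)=\int_0^tMe^{-Ms}\bigl[u(t-s,|1-s|r)+u(t-s,sr)\bigr]ds\,.
\]
It has the following comparison principle. Let $u$ and $\bar u$ be continuous and nonnegative, with $u$
bounded. If at each point either $u\le\bar u$ or $u-\bar u\le\cV(u-\bar u)$, then $u\le\bar u$ everywhere.
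Indeed, $y(t)=\sup_r(u-\bar u)_+(t,r)$ is bounded and satisfies $y(t)\le2M\int_0^ty(s)\,ds$.

\begin{Lem}\label{lem:decay}
Let $M\ge M_*$, and let $u:[0,\infty)\times(0,\infty)\to[0,2]$ be continuous. Assume that for every $\eps>0$
there is $C_\eps$ with
\begin{equation}\label{source}
 u(t,r)\le e^{-Mt}\bigl[\eps\,\omega((1+t)r)+C_\eps(1+t)^2r^2\bigr]+\cV u(t,r)\qquad\mbox{for all }t,r\,.
\end{equation}
Then $u(t,r)\le Cr$ uniformly in $t$, and $u(t,r)\to0$ as $t\to\infty$ for every $r$.
\end{Lem}

\begproof
Let $\bar u(r)=\eps c_0^{-1}e^M\Omega(r)+A\Phi(r)$, where $A=A(\eps)$ is so large that $A\Phi\ge2$ on
$[r_0,\infty)$ and $Ac_0\ge C_\eps\sup_t(1+t)^2e^{-Mt}$. For $r\le r_0$, Lemma \ref{lem:barrier} and the
monotonicity of $\omega$ give
\[
 \bar u-\cV\bar u\ge\bar u-\cP\bar u+\int_{1+t}^\infty Me^{-Ms}\bar u(sr)\,ds
 \ge Ac_0r^2+\eps e^{-Mt}\omega((1+t)r)\,.
\]
By comparison, $u\le\bar u$. Since $u\le2$ and $\alpha>1$, this implies $u\le Cr$. Since $\Phi=o(\omega)$ and
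$\eps$ is arbitrary, it also implies that $D(r)=\limsup_{t\to\infty}u(t,r)$ is $o(\omega(r))$. Fatou's lemma
in \eqref{source} gives $D\le\cP D$. Thus $D=0$ by Lemma \ref{lem:liouville}.
\endproof

\begin{The}\label{th:conv}
Let $f_I\in L^1_+(\R^{2d})$ have mass $M\ge M_*$, and assume that
\begin{equation}\label{hyp}
 \int_{|z|>L}|f_I-F_{b,\sigma}|\,dz=o(\omega(1/L))\qquad\mbox{as }L\to\infty
\end{equation}
for some steady state $F_{b,\sigma}$. Then
\[
 \lim_{t\to\infty}\|f(t)-F_{a,\sigma}\|_{L^1(\R^{2d})}=0\,,\qquad\mbox{where }\ 
 a=\frac1M\int\Bigl(x+\frac vM\Bigr)f_I\,dz\,.
\]
If $M>M_*$ and $\int|z|^p|f_I-F_{b,\sigma}|\,dz<\infty$ for some $p>\alpha$, the convergence is exponential.
\end{The}

By Theorem \ref{th:all} d), condition \eqref{hyp} with $\sigma=0$ is equivalent to
\begin{equation}\label{hyp0}
 \int_{|z|>L}f_I\,dz=o(\omega(1/L))\,.
\end{equation}
It holds whenever $|z|^\alpha f_I\in L^1$. For $M>M_*$ any finite moment of order $p>\alpha$ gives exponential
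convergence to a translate of $F$. The steady states $F_c$, $c>0$, show that $o$ cannot be replaced by $O$ in
\eqref{hyp0}.\medskip

\begproof
The first order moments of $f_I$ are finite by Theorem \ref{th:all} d). We translate the coordinates so that
$a=0$. Then $\bar z=(\bar x,\bar v)=M^{-1}\int zf_I\,dz$ satisfies $\bar v=-M\bar x$. Let
$f_\infty=F_{0,\sigma}$ and $\phi_\infty(\xi)=\hat f_\infty(\xi,0)$. The function $f_\infty$ is even, and
$|1-\hat f_\infty(\eta)|\le C|\eta|$. Hence $\hat F_{b,\sigma}-\hat f_\infty=i\xi\cdot b+O(|\eta|^2)$, and
\eqref{taylor}, applied to $f_I-F_{b,\sigma}$, shows that
\[
 \Delta(\eta):=\bigl|\hat f_I(\eta)-\hat f_\infty(\eta)-i\eta\cdot\bar z\bigr|=o(\omega(|\eta|))\,.
\]
Since also $\Delta\le2+C|\eta|$, we have $\Delta(\eta)\le\eps\omega(|\eta|)+C_\eps|\eta|^2$ for all $\eta$ and
all $\eps>0$.

{\it Convergence of the Fourier transform.} To take the motion of the center of mass into account, we compare
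$\phi$ with
\[
 \psi(t,\xi)=e^{i\theta_t}\phi_\infty(\xi)\,,\qquad\theta_t=e^{-Mt}\,\xi\cdot\bar x\,.
\]
Let $Q(s,\xi)=\phi_\infty((1-s)\xi)\phi_\infty(s\xi)/(1+s^2|\xi|^2)$. Let $\mathcal R$ be the right hand side
of \eqref{volterra} with $\phi$ replaced by $\psi$, minus $\psi$. Subtracting \eqref{volterra} for the steady
state $f_\infty$, we find
\[
 \mathcal R=e^{-Mt}(\hat f_I-\hat f_\infty)(\xi,t\xi)
 +\int_0^tMe^{-Ms}\bigl(e^{i\theta_{t-s}}-1\bigr)Q(s,\xi)\,ds-\bigl(e^{i\theta_t}-1\bigr)\phi_\infty(\xi)\,.
\]
The parts of these three terms which are linear in $\xi$ are $i(1-Mt)\theta_t$, $iMt\theta_t$ and
$-i\theta_t$. They cancel. Since $|Q-1|\le\min\{2,C(1+s)|\xi|\}$, we have
\[
 \bigl|(e^{i\theta_{t-s}}-1)Q(s,\xi)-i\theta_{t-s}\bigr|\le C(1+s)e^{-M(t-s)}\min\{|\xi|,|\xi|^2\}\,,
\]
and the case $s=0$ covers the third term. Therefore
\begin{equation}\label{res}
 |\mathcal R(t,\xi)|\le e^{-Mt}\Bigl[\Delta(\xi,t\xi)+C(1+t)^2\min\{|\xi|,|\xi|^2\}\Bigr]\,.
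\end{equation}
Because $|\phi|,|\psi|\le1$, the function $u(t,r)=\sup_{|\xi|=r}|\phi-\psi|(t,\xi)$ satisfies
$u\le\sup_{|\xi|=r}|\mathcal R|+\cV u$, and hence \eqref{source}. Lemma \ref{lem:decay} gives
\begin{equation}\label{pointwise}
 \phi(t,\xi)\to\phi_\infty(\xi)\quad\mbox{as }t\to\infty\,,\qquad\sup_{t\ge0}|1-\phi(t,\xi)|\le C|\xi|\,.
\end{equation}

{\it Convergence in $L^1$.} Write $\rho=\rho_f$, $\rho_\infty=\rho_{f_\infty}$ and $K_s(x)=s^{-d}K(x/s)$. By
\eqref{mild} and \eqref{XV},
\[
 \frac{\rho(t)}M=e^{-Mt}\mu_t+\int_0^tMe^{-Ms}K_s*\mu_{t,s}\,ds
\]
with probability measures $\mu_t,\mu_{t,s}$. Since $\nabla K\in L^1$,
\[
 \|K_s-G_\delta*K_s\|_{L^1}\le\min\{2,C\delta^{1/2}/s\}\le C\delta^{1/4}s^{-1/2}\,.
\]
So $\|\rho(t)-G_\delta*\rho(t)\|_{L^1}\le C(e^{-Mt}+\delta^{1/4})$, and the same holds for $\rho_\infty$. For
$\delta\le1$ the masses of $G_\delta*\rho(t)$ and $G_\delta*\rho_\infty$ in $\{|x|>L\}$ are at most $C/L$, by
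\eqref{trunc} and \eqref{pointwise}. On $\{|x|\le L\}$ we use Fourier inversion, and obtain
\begin{equation}\label{L1}
 \|\rho(t)-\rho_\infty\|_{L^1}\le C\Bigl(e^{-Mt}+\delta^{1/4}+\frac1L
 +L^d\int e^{-\delta|\xi|^2}|\phi(t,\xi)-\phi_\infty(\xi)|\,d\xi\Bigr)\,.
\end{equation}
Letting first $t\to\infty$, and then $\delta\to0$ and $L\to\infty$, proves $\rho(t)\to\rho_\infty$ in $L^1$.
Finally, \eqref{mild} gives
\begin{equation}\label{fL1}
 \|f(t)-f_\infty\|_{L^1}\le2Me^{-Mt}+2M\int_0^te^{-Ms}\|\rho(t-s)-\rho_\infty\|_{L^1}\,ds\ \to\ 0\,.
\end{equation}

{\it The exponential rate.} We may assume $\alpha<p\le p_*$, so that $p<2$ and $m(p)<1$. The moment
assumption gives $\Delta(\eta)\le C|\eta|^p$, and \eqref{res} becomes
$|\mathcal R|\le C(1+t)^2e^{-Mt}|\xi|^p$. Choose $\lambda\in(0,M)$ so small that
$\vartheta=\E[e^{\lambda\tau}(|1-\tau|^p+\tau^p)]<1$. Then $\bar u=Ae^{-\lambda t}r^p$ satisfies
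$\cV\bar u\le\vartheta\bar u$, and comparison gives $u\le\bar u$ for large $A$. Thus
$|\phi-\phi_\infty|\le Ce^{-\lambda t}(|\xi|+|\xi|^p)$, and the integral in \eqref{L1} is at most
$Ce^{-\lambda t}\delta^{-(d+2)/2}$. It remains to take $L=1/\delta=e^{\eps t}$ with a small $\eps>0$, and to
use \eqref{fL1}.
\endproof

\begin{The}\label{th:disp}
Let $f_I\in L^1_+(\R^{2d})$ have mass $M$. Assume either

a) $M<M_*$, or

b) $M\ge M_*$ and $|z|^{2d}f_I(z)/\omega(1/|z|)\to\infty$ as $|z|\to\infty$.

\noindent Then the solution disperses: for every $L>0$,
\[
 \lim_{t\to\infty}\ \sup_{a\in\R^d}\int_{|x-a|<L}\rho_f(t,x)\,dx=0\,.
\]
\end{The}

\begproof
The supremum is at most $C_L\|G_1*\rho_f(t)\|_{L^\infty}\le C_L\int e^{-|\xi|^2}|\phi(t,\xi)|\,d\xi$. So it
suffices to show that $D(\xi)=\limsup_{t\to\infty}|\phi(t,\xi)|$ vanishes for $\xi\ne0$.

a) Fatou's lemma in \eqref{volterra} gives $D\le\cT D$. Hence $D\le\cT^n1$ for all $n$, and \eqref{Tn} applies.

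b) Restriction of the integral to the shell $1\le|\eta||z|\le2$ and rescaling give
\[
 M\bigl(1-|\hat f_I(\eta)|\bigr)=\min_{\theta\in\R}\int\bigl(1-\cos(\eta\cdot z-\theta)\bigr)f_I\,dz
 \ge\frac1{C|\eta|^{2d}}\ \inf_{1\le|\eta||z|\le2}f_I(z)\,.
\]
Thus $(1-|\hat f_I(\eta)|)/\omega(|\eta|)\to\infty$ as $\eta\to0$. Fix $c>0$. By \eqref{Fomega}, the function
$(|\hat f_I|-\hat F_c)_+$ vanishes near $\eta=0$, so it is bounded by $C|\eta|^2$. We take moduli in
\eqref{volterra}, subtract the same equation for $F_c$, and use
\[
 a_1a_2-b_1b_2\le(a_1-b_1)_++(a_2-b_2)_+\qquad\mbox{for }a_i,b_i\in[0,1]\,.
\]
This shows that $u(t,r)=\sup_{|\xi|=r}(|\phi(t,\xi)|-\phi_c(\xi))_+$ satisfies \eqref{source}. Lemma
\ref{lem:decay} yields $D\le\phi_c$. Since $W>0$, we have $\phi_c(\xi)\to0$ as $c\to\infty$ for every
$\xi\ne0$.
\endproof

\end{document}
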